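\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\title[Anomalous dissipation by no-slip walls]{Anomalous dissipation of a uniform stream by no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two examples in which impermeable no-slip walls, independent of the viscosity, dissipate a fixed amount of energy in the inviscid limit although the Euler solution is constant. The first is unforced and works in every dimension $d\ge2$. A uniform stream carries a neutrally buoyant ball along the axis of a thin tube of the same radius. For all small $\nu$, every Leray--Hopf solution dissipates an amount of energy independent of $\nu$ within distance $\nu$ of the tube. The second example has no moving parts. We construct a totally disconnected compact null set $K\subset\T^2$ and Navier--Stokes flows past $K$ whose data tend to a constant and whose forces tend to zero in $L^\infty_tL^2_x$. They converge strongly to a weak Euler solution that is H\"older continuous of every order less than one and loses as large a fraction of its energy as we please. The case of a smooth fixed wall remains open.
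\end{abstract}

\maketitle

Onsager \cite{O49} proposed that a turbulent fluid continues to dissipate kinetic energy as its viscosity tends to zero,
\begin{equation}\label{zeroth}
\limsup_{\nu\to0}\ \nu\int_0^T\!\!\int|\nabla u^\nu|^2\,dx\,dt>0,
\end{equation}
and that the limiting flow is a weak Euler solution which fails to conserve energy. The half of this picture that concerns the Euler equations alone is now well understood \cite{CET94,I18}. Proofs of \eqref{zeroth} itself are scarce. On the torus it has been established for flows stirred by specially designed body forces, which remain of order one in the limit \cite{BDL23,C23}.

In the laboratory, small scales are produced by solid boundaries, and the outcome depends on their shape. Cadot et al.\ \cite{C97} measured a total dissipation independent of the Reynolds number when the fluid was stirred by blades, but not when it was stirred by smooth surfaces. The basic mathematical result is due to Kato \cite{K84}. Suppose that the domain and the Euler solution are smooth, that the data converge in $L^2$, and that the forces converge in $L^1_tL^2_x$. Then the no-slip solutions converge to the Euler solution in $L^\infty_tL^2_x$ if and only if their dissipation vanishes in a layer of width $O(\nu)$ at the wall. Sueur \cite{S12} extended this criterion to a moving rigid body.

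Drivas and Nguyen \cite{DN18} gave conditions of Onsager type for energy conservation in bounded domains and for the absence of anomalous dissipation; see also \cite{BT18,BTW19,CLW22}. They pointed out that walls leave room for a scenario which is impossible on the torus. The inviscid limit might be a dissipative weak solution while a smooth solution with the same data exists, the energy being lost in Kato's layer. Later work includes upper bounds on the deviation from the smooth solution \cite{VY23}, conditional results away from the wall \cite{BLL26}, and two-dimensional simulations that find no anomaly \cite{CB26}. In the examples of wall-induced anomalous dissipation that we know from the literature, either fluid is drawn through the wall \cite{DSW00,YMMV24} or the domain changes with the viscosity \cite{H23,HH26}.

In this note we prove \eqref{zeroth} in two settings where the walls are impermeable and independent of $\nu$, and the Euler solution is a constant vector. The first has no external force, but contains a floating body. The second has no moving parts, but allows a force that tends to zero. In neither is the boundary smooth. \emph{We do not decide whether the inviscid limit can fail at a smooth fixed wall.}

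We work on a flat torus $\T^d$ and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\T^d)$. For a compact set $S$, let $\cV(S)$ be the space of smooth divergence-free fields that vanish near $S$. Let $H(S)$ and $V(S)$ be its closures in $L^2$ and $H^1$. These spaces encode impermeability and no slip on $S$. When the domain is $\Omega=\T^d\setminus S$, Kato's layer is
\[
\Omega_\nu=\{x:\dist(x,S)<\nu\}.
\]

For the first example let $d\ge2$ and $\T^d=(\mathbb R/8\mathbb Z)^d$, write $x=(x_1,x')$, and set
\[
\Sigma=\{0\le x_1\le1,\ |x'|=1\},\qquad B(a)=\{|x+ae_1|\le1\}.
\]
The fixed wall $\Sigma$ is a thin tube, or a pair of parallel plates if $d=2$. The ball $B(a)$ is disjoint from it for $0<a<7$. The ball is rigid, has the density of the fluid, and slides without friction along the axis. The fluid obeys the unforced Navier--Stokes equations and sticks to both solids. As usual, we extend $u$ into the ball by the velocity of the ball.

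Let $u_0\in H(\Sigma)$ be a constant multiple of $e_1$ on $B(1)$. A \emph{Leray--Hopf solution} is a pair $(u,a)$, defined on an interval $[0,T_*)$, with the following properties. The function $a$ is Lipschitz with values in $(0,7)$, and $a(0)=1$. Either $T_*=\infty$, or $a(t)$ tends to $0$ or $7$ as $t\to T_*$. The velocity lies in $L^\infty(0,T_*;H(\Sigma))\cap L^2_{loc}([0,T_*);V(\Sigma))$ and equals $-\dot a(t)e_1$ on $B(a(t))$. Finally, for almost every $t$,
\begin{gather}
\tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2ds\le\tfrac12\|u_0\|^2,\label{energy}\\
\langle u(t),\varphi(t)\rangle-\langle u_0,\varphi(0)\rangle=\int_0^t\!\!\int\big(u\cdot\partial_t\varphi+(u\otimes u-\nu\nabla u):\nabla\varphi\big)\,dx\,ds.\label{weak}
\end{gather}
Here $\varphi$ is any divergence-free field, Lipschitz in space and time, which vanishes near $\Sigma$ and is a time-dependent multiple of $e_1$ near the moving ball.

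The uniform stream $u\equiv e_1$, with the ball carried along and sliding through the tube, solves the inviscid problem for all time. Our first theorem shows that viscous flows do something else.

\begin{thm}\label{thm:ball}
Let $d\ge2$ and $\Omega=\T^d\setminus\Sigma$. There is a constant $c=c(d)>0$ with the following property. If $0<\nu\le c$ and $\|u_0-e_1\|\le c$, then a Leray--Hopf solution exists, and every Leray--Hopf solution satisfies
\begin{equation}\label{lower}
\nu\int_0^{\min\{2,T_*\}}\!\!\int_{\Omega_\nu}|\nabla u|^2\,dx\,dt\ \ge\ c .
\end{equation}
In particular, this holds for $u_0=e_1$.
\end{thm}

\begin{rem}\label{rem:free}
For symmetric data the ball need not be constrained. Suppose that $u_0$ is invariant under the reflections $x_j\mapsto-x_j$, $j\ge2$, as $e_1$ is. Then the solution we construct can be taken invariant too. Only the average of $\varphi$ over these reflections contributes to \eqref{weak}, and the average of any rigid motion is a multiple of $e_1$. Thus \eqref{weak} holds for all test fields that are rigid near the ball, and $(u,a)$ is a solution for a completely free ball.
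\end{rem}

\begin{rem}
The dissipation in \eqref{lower} takes place while the solids are apart, so it is not a loss hidden in a contact law. The mechanism resembles the formation of a shock. The inviscid motion leads to a configuration that a viscous flow cannot reach at full speed with finite dissipation. The equality of the two radii is essential to our proof, since it makes the approach tangential.

For a body approaching a smooth wall, collisions occur in a perfect fluid \cite{MR15} but not in a viscous one \cite{H07,HT09}. In that geometry the strain of the Euler flow is unbounded, and our argument does not apply. The point of the thin tube is that the Euler flow has no strain at all.
\end{rem}

Our second theorem concerns the Navier--Stokes equations in a fixed domain $\Omega=\T^2\setminus K$, where now $\T^2=\mathbb R^2/\mathbb Z^2$:
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad\nabla\cdot u=0,\qquad u|_K=0.
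\end{equation}
For any compact $K$, any $u_0\in H(K)$ and any $f\in L^2_tL^2_x$, there is a unique weak solution $u\in C_tH(K)\cap L^2_tV(K)$. It has $\partial_tu\in L^2_tV(K)'$ and satisfies the energy equality. The standard proof \cite[Ch.~III]{T84} uses no regularity of the boundary. As in \cite{DN18}, a weak Euler solution in $\Omega$ is a distributional solution $(v,p)$ in $\Omega\times(0,T)$ with $v\in C_w([0,T];H(K))$.

\begin{thm}\label{thm:cantor}
Let $U=(1,1)$ and $T,\kappa,\ve>0$. There exist a totally disconnected compact set $K\subset\T^2$ of measure zero, viscosities $\nu_n\to0$, data $u_0^n\in\cV(K)$ and forces $f^n$, with
\[
u_0^n\to U\ \text{ in }L^2,\qquad f^n\to0\ \text{ in }C([0,T];L^2),
\]
such that the corresponding solutions $u^n$ of \eqref{NS} have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The open set $\Omega$ is connected, and $H(K)$ contains every divergence-free field in $L^2(\T^2)$. In particular, $U$ is a smooth stationary Euler solution in $\Omega$.
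\item $u^n\to v$ in $C([0,T];L^2)$, where $(v,p)$ is a weak Euler solution in $\Omega$ with $v(0)=U$,
\[
v,\,p\in C([0,T];C^\alpha(\T^2))\ \text{ for all }\alpha<1,\qquad\sup_{t,x}|v-e^{-\kappa t}U|\le\ve .
\]
\item For every $t\in[0,T]$,
\[
\lim_{n\to\infty}\nu_n\int_0^t\!\!\int_\Omega|\nabla u^n|^2dx\,ds=\lim_{n\to\infty}\nu_n\int_0^t\!\!\int_{\Omega_{\nu_n}}|\nabla u^n|^2dx\,ds=\tfrac12\|U\|^2-\tfrac12\|v(t)\|^2 .
\]
\end{enumerate}
\end{thm}

Taking $\kappa$ large and $\ve$ small, we see that any fraction less than one of the initial energy can be dissipated by time $T$. This realizes the scenario of \cite{DN18}. The inviscid limit is a dissipative weak solution, a smooth solution with the same datum exists, and all of the energy is lost in Kato's layer.

\begin{rem}
The limit is almost Lipschitz and has bounded pressure. The energy conservation theorems of \cite{BT18,BTW19,DN18} therefore do not extend to arbitrary boundaries, at any H\"older exponent below one. The set $K$ acts as a sieve. The constraint $v(t)\in H(K)$ does not detect it, yet it exerts a drag on the fluid.
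\end{rem}

\begin{rem}
Fine arrays of small obstacles produce a Brinkman drag \cite{CM82,A90}, and this drag survives in the inviscid limit if the array is refined as $\nu\to0$ \cite{H23,HH26}. That effect is already present in the Stokes equations. In a fixed domain the Stokes equations have no anomaly, because the Stokes semigroup is strongly continuous. Theorem~\ref{thm:cantor} thus depends on the nonlinearity. Inertia carries the fluid through regions that a linear flow would avoid.
\end{rem}

\begin{rem}
Forces that vanish in $L^1_tL^2_x$ belong to Kato's formulation of the problem, and they do no work in the limit. We need them to keep the flow attached around those parts of $K$ that have a large local Reynolds number. We do not know how to remove them.
\end{rem}

The proof of Theorem~\ref{thm:ball} uses Kato's corrector, modified so that it passes between the tube and the ball. It bounds the momentum lost to the tube in terms of the dissipation and of the lubrication resistance of the gap. If the dissipation were small, the ball would keep its speed, and the gap would then dissipate too much. Lower bounds for the dissipation in a gap are familiar from the study of collisions, see e.g.\ \cite{SST02}.

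For Theorem~\ref{thm:cantor} we first study the Euler equations with a drag term $-k(x)v$. The coefficient $k$ can be concentrated on thin strips transverse to the flow with almost no effect on $v$. Repeating this in both coordinate directions moves the drag onto smaller and smaller sets. At the viscosity $\nu_n$, an array of small disks produces the $n$th drag, while the region reserved for later stages acts as a solid body. At the next stage all these solids are replaced by much finer ones. The latter are opaque at viscosity $\nu_n$ but permeable at $\nu_{n+1}$. The disk correctors are those of Cioranescu--Murat and Allaire \cite{CM82,A90}. Homogenization at infinitely many separated scales was used for passive scalars by Armstrong and Vicol \cite{AV25}.

Theorems~\ref{thm:ball} and~\ref{thm:cantor} are proved in \S\ref{sec:ball} and \S\ref{sec:cantor}, which can be read independently.

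\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

Throughout this section $\nu\le1/64$ and $\|u_0-e_1\|\le1$, and constants depend only on $d$. We write $\lambda=-\dot a$ for the speed of the ball. By \eqref{energy}, $|\lambda|\le C$. We prove \eqref{lower} first and existence afterwards.

\subsection{Estimate for the boundary layer corrector}
Consider times at which $0<a\le2$. Set
\[
h(x)=\dist(x,\Sigma),\qquad b(x,t)=|x+a(t)e_1|-1,\qquad r=|x'|,\qquad\rho=\frac{r^{d-1}-1}{d-1}.
\]
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define
\[
\zeta=\rho\,\chi(h/\nu)\,\chi(h/b)\ \text{ where }b>0,\qquad\zeta=0\ \text{ on the ball},
\]
\[
w=r^{2-d}\Big(\partial_r\zeta\;e_1-\partial_1\zeta\;\frac{x'}{r}\Big).
\]
The field $w$ is divergence-free and supported in $\Omega_\nu$. It equals $e_1$ near $\Sigma$ and vanishes near the ball.

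In each meridian half-plane, $h$ is the distance to a segment. Hence, in $\Omega_\nu\setminus\Sigma$, it is locally $C^{1,1}$ with $|\nabla h|=1$ and $|\nabla^2h|\le C/h$. Also $|\rho|\le Ch$ there, and outside the ball $|\nabla b|+|\nabla^2b|+|\partial_tb|+|\partial_t\nabla b|\le C$. Derivatives of the cut-offs are supported in
\[
E=E'\cup E'',\qquad E'=\{\tfrac\nu4\le h\le\tfrac\nu2\},\qquad E''=\{\tfrac b4\le h\le\tfrac b2,\ h\le\tfrac\nu2\}.
\]
It follows that $w$ is Lipschitz in $(x,t)$ as long as $a$ stays away from zero, and that
\begin{equation}\label{wbounds}
|w|\le C\,1_{\Omega_\nu},\qquad|\nabla w|+|\partial_tw|\le\frac Ch\,1_E .
\end{equation}
Since $|\Omega_\nu|\le C\nu$, we have $\|w\|\le C\nu^{1/2}$. Mollifying $e_1-w$ and letting $\nu\to0$ shows, incidentally, that $e_1\in H(\Sigma)$.

We claim that
\begin{equation}\label{gradw}
\|\nabla w\|^2\le C\Big(\frac1\nu+\frac1a\Big).
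\end{equation}
The set $E'$ contributes at most $C/\nu$. For $x\in E''$, let $y$ be a nearest point of $\Sigma$. Then $|b(x)-b(y)|\le h(x)\le b(x)/2$, while $b(y)=\sqrt{1+(y_1+a)^2}-1$. So $h(x)$ is comparable to $(y_1+a)^2$. The part of $E''$ with $0<x_1<1$ therefore contributes at most $C\int_0^1(x_1+a)^{-2}dx_1\le C/a$. The two remaining parts lie, in each meridian half-plane, in annuli about the ends of the segment whose radii have bounded ratio. They contribute at most $C$. This proves \eqref{gradw}.

We also use Hardy's inequality in the form
\begin{equation}\label{hardy}
\int_{\Omega_\nu}\frac{|u|^2}{h^2}\,dx\le C\int_{\Omega_\nu}|\nabla u|^2dx,\qquad u\in V(\Sigma).
\end{equation}
Over the two faces of the tube this is the one-dimensional inequality. Near either rim, apply Poincar\'e's inequality on the meridian circles centred at the rim, each of which crosses $\Sigma$.

\subsection{Estimate for the friction on the tube}
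Let $(u,a)$ be a Leray--Hopf solution, and define
\[
J(t)=\nu\int_0^t\frac{ds}{a(s)},\qquad\tau=\sup\big\{t<\min\{2,T_*\}:\ J(t)<1\text{ and }a<2\text{ on }[0,t]\big\},
\]
\[
D=\nu\int_0^\tau\!\!\int_{\Omega_\nu}|\nabla u|^2dx\,ds .
\]
It suffices to bound $D$ from below. Taking $\varphi=e_1-w$ in \eqref{weak} gives, for almost every $t<\tau$,
\[
\langle u_0-u(t),e_1\rangle=\langle u_0,w(0)\rangle-\langle u(t),w(t)\rangle+\int_0^t\!\!\int\big(u\cdot\partial_tw+(u\otimes u-\nu\nabla u):\nabla w\big)\,dx\,ds .
\]
The first two terms on the right are $O(\nu^{1/2})$. By \eqref{wbounds}, \eqref{gradw} and \eqref{hardy},
\begin{align*}
\int_0^t\!\!\int|u||\partial_tw|&\le C|\Omega_\nu|^{1/2}\int_0^t\|u/h\|_{L^2(\Omega_\nu)}\,ds\le CD^{1/2},\\
\int_0^t\!\!\int|u|^2|\nabla w|&\le C\nu\int_0^t\!\!\int_{\Omega_\nu}\frac{|u|^2}{h^2}\le CD,\\
\nu\int_0^t\!\!\int|\nabla u||\nabla w|&\le CD^{1/2}\big(t+J(t)\big)^{1/2}\le CD^{1/2}.
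\end{align*}
Since $\|u(t)\|\le\|u_0\|$, we also have
\[
\|u(t)-e_1\|^2\le\|u_0-e_1\|^2+2\langle u_0-u(t),e_1\rangle .
\]
Restricting the left side to the ball, we obtain
\begin{equation}\label{speed}
|\lambda(t)-1|^2\le C\big(\|u_0-e_1\|^2+\nu^{1/2}+D^{1/2}+D\big)\qquad\text{for a.e. }t<\tau .
\end{equation}

\subsection{Estimate for the dissipation in the gap}
Suppose that $a<\sqrt\nu/2$ and $0<x_1<a$. The radial segment from the ball to the tube at this value of $x_1$ has length at most $(x_1+a)^2\le4a^2<\nu$, so it lies in $\Omega_\nu$. Along it, $u_1$ changes from $\lambda$ to $0$. Hence $\int|\partial_ru_1|^2dr\ge\lambda^2/(4a^2)$ on almost every such segment. Integrating over $x_1$ and the angles, and using $r\ge1/2$, we find
\begin{equation}\label{gap}
\int_{\Omega_\nu}|\nabla u|^2dx\ge c_1\frac{\lambda^2}{a}\qquad\text{for a.e. $t$ with }a(t)<\sqrt\nu/2 .
\end{equation}

\subsection{Non-vanishing viscous dissipation}
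By \eqref{speed} there is $c_0>0$ such that $\frac12\le\lambda\le\frac32$ almost everywhere on $(0,\tau)$ whenever $\nu$, $\|u_0-e_1\|$ and $D$ are all at most $c_0$. Assume this of $\nu$ and $u_0$. If $D>c_0$ we are done, so suppose that $D\le c_0$. Then, for $t<\tau$,
\[
a(t)\le1-\frac t2,\qquad1>J(t)\ge\frac{2\nu}3\log\frac1{a(t)} .
\]
Thus $a$ stays in $[e^{-3/(2\nu)},1]$. This forces $\tau<2$ and $\tau<T_*$. By the definition of $\tau$, it follows that $J(\tau)=1$.

The times at which $a\ge\sqrt\nu/2$ contribute at most $4\sqrt\nu\le\frac12$ to $J(\tau)$. At the remaining times we use \eqref{gap} and $\lambda\ge\frac12$. This gives $D\ge c_1/8$, and \eqref{lower} is proved.

\subsection{Existence of Leray--Hopf solutions}
The usual existence theorems assume a smooth container, so we include a proof. It is a version of the penalization method of \cite{SST02}.

For $0<a<7$, let $H_a$ consist of the fields in $H(\Sigma)$ that are constant multiples of $e_1$ on $B(a)$. The fields of $\cV(\Sigma)$ that are multiples of $e_1$ near $B(a)$ are dense in $H_a$. Indeed, after subtracting such a field we may assume that a given $u\in H_a$ vanishes on $B(a)$. Take its Piola transform by a diffeomorphism that slightly dilates $B(a)$ and is the identity near $\Sigma$. This changes $u$ little and makes it vanish on a larger concentric ball. Approximants from $\cV(\Sigma)$ are then small in $L^2$ on that ball. They can be cut off there, the divergence being restored by Bogovskii's operator on an annulus.

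For $\epsilon>0$, consider the Navier--Stokes equations in $\Omega$ with datum $u_0$ and force
\[
-\epsilon^{-1}1_{B(a^\epsilon)}(u^\epsilon-m^\epsilon e_1),\qquad m^\epsilon=\frac1{|B(a^\epsilon)|}\int_{B(a^\epsilon)}u_1^\epsilon\,dx,\qquad\dot a^\epsilon=-m^\epsilon,\quad a^\epsilon(0)=1 .
\]
The force depends continuously on $(u^\epsilon,a^\epsilon)\in L^2\times\mathbb R$ and is dissipative. Galerkin's method gives a global weak solution with
\[
\tfrac12\|u^\epsilon(t)\|^2+\int_0^tP^\epsilon ds\le\tfrac12\|u_0\|^2,\qquad P^\epsilon=\nu\|\nabla u^\epsilon\|^2+\frac1\epsilon\int_{B(a^\epsilon)}|u^\epsilon-m^\epsilon e_1|^2dx .
\]
If $u_0$ is symmetric, we work in the symmetric subspace. Along a subsequence, $a^\epsilon$ converges locally uniformly to a Lipschitz function $a$. Let $T_*$ be the first time at which $a\in\{0,7\}$.

Let $t_0<T_*$, and let $\varphi\in\cV(\Sigma)$ be a multiple of $e_1$ near $B(a(t_0))$. For $t$ near $t_0$ and small $\epsilon$, the force is orthogonal to $\varphi$. So $\langle u^\epsilon,\varphi\rangle$ is uniformly Lipschitz near $t_0$. A diagonal argument and the density statement give a subsequence and fields $u(t)\in H_{a(t)}$ such that
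\[
\langle u^\epsilon(t),\varphi\rangle\to\langle u(t),\varphi\rangle\qquad\text{for all }t<T_*\text{ and }\varphi\in H_{a(t)} .
\]
If $P^\epsilon(t)$ is bounded along a subsequence, then by Rellich's theorem a further subsequence of $u^\epsilon(t)$ converges strongly to an element of $H_{a(t)}$. That element must be $u(t)$.

It follows that $\|u^\epsilon(t)-u(t)\|\to0$ in measure on compact subintervals of $[0,T_*)$. Otherwise, since $P^\epsilon$ is bounded in $L^1$, there would be $\delta,M>0$ such that infinitely many of the sets $\{t:\|u^\epsilon(t)-u(t)\|>\delta,\ P^\epsilon(t)\le M\}$ have measure at least $\delta$. Some $t$ would lie in infinitely many of them, contrary to the previous paragraph. Hence $u^\epsilon\to u$ in $L^2_{loc}([0,T_*);L^2)$. We can now pass to the limit in the energy inequality, in the equation for $a^\epsilon$, and in the weak formulation. In the last of these, the force vanishes against each admissible test field once $\epsilon$ is small. This completes the proof of Theorem~\ref{thm:ball}. \qed

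\section{Proof of Theorem \ref{thm:cantor}}\label{sec:cantor}

We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$. The \emph{width} of a compact set is the larger of the measures of its two coordinate projections. An \emph{obstacle} is a finite union of disjoint compact convex sets with smooth boundaries and nonempty interiors, of total width at most $1/4$. Its complement is connected. For an obstacle $S$, let $W(S)$ be the space of divergence-free fields in $H^1(\T^2)$ that vanish almost everywhere on $S$.

\subsection{Concentration of the drag}
For a smooth function $k\ge0$ on $\T^2$, let $(v[k],p[k])$ solve
\begin{equation}\label{EB}
\partial_tv+v\cdot\nabla v+kv+\nabla p=0,\qquad\nabla\cdot v=0,\qquad v(0)=U,\qquad\textstyle\int p\,dx=0 .
\end{equation}
The energy is non-increasing. With $D_t=\partial_t+v\cdot\nabla$, the vorticity satisfies
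\begin{equation}\label{vort}
D_t\omega=-k\omega-v_2\,\partial_1k+v_1\,\partial_2k .
\end{equation}
Since $\|v\|_{L^\infty}\le C(\|v\|+\|\omega\|_{L^\infty})$, the vorticity stays bounded on finite intervals. So the solution is global and smooth, as for the Euler equations. We call $k$ \emph{admissible} if both components of $v[k]$ are positive on $[0,T]\times\T^2$. The constant $\kappa$ is admissible, since $v[\kappa]=e^{-\kappa t}U$.

\begin{lemma}\label{lem:strips}
Let $k$ be admissible, let $\chi\ge0$ be smooth and $1$-periodic with mean one, and let $j\in\{1,2\}$. Set $k_N=k\,\chi(Nx_j)$ for $N\in\mathbb N$. Then, as $N\to\infty$,
\[
v[k_N]\to v[k],\qquad p[k_N]\to p[k]\qquad\text{in }C([0,T];C^\alpha)\text{ for every }\alpha<1 .
\]
In particular, $k_N$ is admissible for large $N$.
\end{lemma}

\begin{proof}
By symmetry we may take $j=1$. Write $(v,p)$ and $(w,\pi)$ for the solutions with coefficients $k$ and $k_N$. Let $[0,T_N]$ be the largest subinterval of $[0,T]$ on which
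\begin{equation}\label{cone}
w_1\ge\tfrac12\min v_1,\qquad|w|\le1+\max|v| .
\end{equation}
We work on this interval, with constants independent of $N$. The functions $k_N$ and $\partial_2k_N$ are uniformly bounded, but $\partial_1k_N$ is not. To remove it from \eqref{vort}, set
\[
\omega=\curl w,\qquad q=\omega+k_N\frac{w_2}{w_1},\qquad D_t=\partial_t+w\cdot\nabla .
\]
Using $D_tk_N=w\cdot\nabla k_N$ and $D_tw=-k_Nw-\nabla\pi$, we find
\[
D_tq=-k_N\omega+\partial_2k_N\frac{|w|^2}{w_1}+k_N\frac{w_2\,\partial_1\pi-w_1\,\partial_2\pi}{w_1^2} .
\]
For $2<s<\infty$, the Calder\'on--Zygmund inequality and \eqref{cone} give
\[
\|\nabla\pi\|_{L^s}\le C\|w\cdot\nabla w+k_Nw\|_{L^s}\le C(1+\|\omega\|_{L^s})\le C(1+\|q\|_{L^s}).
\]
As $q(0)=k_N$ is bounded, Gr\"onwall's inequality bounds $q$ in $L^s$. Hence $w$ and $\pi$ are bounded in $W^{1,s}$.

Since $\chi-1$ has a periodic primitive, $\|k_N-k\|_{H^{-1}}\le C/N$. The difference $y=w-v$ is bounded in $H^1$, so
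\[
\frac12\frac d{dt}\|y\|^2=-\langle y\cdot\nabla v,y\rangle-\langle k_Ny,y\rangle-\langle(k_N-k)v,y\rangle\le C\|y\|^2+\frac CN .
\]
Thus $\|y\|^2\le C/N$. By interpolation, $y\to0$ in $C^\alpha$ for $\alpha<1-2/s$, uniformly on $[0,T_N]$. For large $N$ both inequalities in \eqref{cone} are therefore strict, and $T_N=T$. Finally,
\[
\|\pi-p\|\le C\big(\|w\otimes w-v\otimes v\|+\|k_Ny\|+\|(k_N-k)v\|_{H^{-1}}\big)\to0,
\]
and we interpolate again.
\end{proof}

\subsection{Estimate for the flow around a narrow obstacle}
The next lemma is a quantitative form of the classical removability of sets with null projections; compare \cite{AB50}.

\begin{lemma}\label{lem:narrow}
Let $R$ be compact with width at most $\sigma\le1/4$, and let $v$ be smooth and divergence-free. Then there is $\tilde v\in\cV(R)$ with $\|\tilde v-v\|\le C\sigma^{1/2}\|v\|_{C^1}$, where $C$ is an absolute constant.
\end{lemma}

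\begin{proof}
For $j=1,2$, choose a smooth periodic function $h_j$ with values in $[0,1]$ which vanishes near the $j$th projection of $R$ and has mean at least $1-2\sigma$. Put $g_j(s)=\int_0^sh_j\big/\int_0^1h_j$. Then
\[
g_j(s+1)=g_j(s)+1,\qquad|g_j(s)-s|\le C\sigma,\qquad\|g_j'-1\|_{L^2(0,1)}\le C\sigma^{1/2}.
\]
With $g(x)=(g_1(x_1),g_2(x_2))$, the field $\tilde v=\big(g_2'(x_2)\,v_1\circ g,\ g_1'(x_1)\,v_2\circ g\big)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:attached}
Let $S$ be an obstacle or $\T^2$, let $k\ge0$ be smooth, and let $v=v[k]$ and $\epsilon>0$. For all sufficiently small $\sigma$ and every obstacle $R$ of width at most $\sigma$, there exist $\gamma>0$ and a smooth divergence-free field $z$ on $[0,T]\times\T^2$, vanishing near $R$, such that $\sup_t\|z-v\|\le\epsilon$ and the following holds. For all sufficiently small $\nu$ there is $f\in C([0,T];L^2)$ with $\sup_t\|f\|\le\epsilon$ and
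\begin{equation}\label{zeq}
\big\langle\partial_tz+z\cdot\nabla z-\nu\Delta z+(k+\gamma1_S)z-f,\ w\big\rangle=0\qquad\text{for all }w\in W(R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(t)$ be harmonic in $\T^2\setminus R$, with zero mean and $\partial_n\phi=v\cdot n$ on $\partial R$. Set $\bar v=v-\nabla\phi$ outside $R$ and $\bar v=0$ on $R$. Outside $R$, the field $\bar v$ is smooth up to the boundary, divergence-free and tangent to $\partial R$. There $\nabla\phi$ is orthogonal to $\bar v-\tilde v$ for every $\tilde v\in\cV(R)$. Lemma~\ref{lem:narrow} therefore gives
\[
\|\bar v-v\|\le C\sigma^{1/2}\|v\|_{C^1}.
\]
The fields $v$ and $\bar v$ have the same vorticity $\omega$ outside $R$. Use the identity $v\cdot\nabla v=\omega v^\perp+\frac12\nabla|v|^2$ for both, and put $\pi=p[k]+\partial_t\phi+\frac12(|v|^2-|\bar v|^2)$. We obtain
\begin{equation}\label{barv}
\partial_t\bar v+\bar v\cdot\nabla\bar v+k\bar v+\nabla\pi=\omega(\bar v-v)^\perp+k(\bar v-v)\qquad\text{in }\T^2\setminus R .
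\end{equation}
If $\sigma$ is small, the right side and $\bar v-v$ both have norm at most $\epsilon/4$, whatever the shape of $R$.

Now fix $R$, and let $\varrho=\dist(\cdot,R)$. In a collar of $\partial R$ we have $\bar v=\nabla^\perp\psi$ with $\psi=0$ on $\partial R$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For small $\delta$ set
\[
z=\nabla^\perp\big(\theta(\varrho/\delta)\psi\big)=\theta(\varrho/\delta)\,\bar v+\theta'(\varrho/\delta)\frac\psi\delta\,\nabla^\perp\varrho\qquad\text{where }0<\varrho<\delta,
\]
and $z=\bar v$ elsewhere. In this layer, $\psi$, $\partial_t\psi$ and the tangential derivative of $\psi$ are $O(\delta)$. So $z$, $\partial_tz$ and the tangential derivative of $z$ are $O(1)$. The normal derivative of $z$ is $O(1/\delta)$, and its normal component is $O(\delta)$. Hence $z\cdot\nabla z=O(1)$.

Consequently $z$ satisfies \eqref{barv} up to a bounded error supported in the layer. This error and $z-\bar v$ are $O(\delta^{1/2})$ in $L^2$, and we fix $\delta$ so that both have norm at most $\epsilon/4$. Choose $\gamma$ with $\gamma\|z\|\le\epsilon/4$ on $[0,T]$, and let $\nu$ be so small that $\nu\|\Delta z\|\le\epsilon/4$. Define
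\[
f=\partial_tz+z\cdot\nabla z-\nu\Delta z+(k+\gamma1_S)z+\nabla\pi\quad\text{outside }R,\qquad f=0\quad\text{on }R .
\]
Then $\|f\|\le\epsilon$. Identity \eqref{zeq} holds because $\int_{\T^2\setminus R}\nabla\pi\cdot w\,dx=0$ for $w\in W(R)$.
\end{proof}

\subsection{Estimate for the resistance of small disks}\label{sec:disks}
Keep $S$, $R$, $z$, $\gamma$, $\nu$ and $f$ fixed as in Lemma~\ref{lem:attached}. Assume in addition that $\supp k\subset S$ and $R\subset\inter S$. Put $\mu=(k+\gamma)/\nu$. In this subsection, constants may depend on all of these data, but not on the parameter $\ell$ introduced next.

Divide $\T^2$ into closed squares of side $\ell$, where $1/\ell$ is a large integer. Let $Q_i$, with centres $x_i$, be the squares contained in $\inter S\setminus R$. They cover $S\setminus R$ up to a set of area $O(\ell)$. Define
\[
L_i=\frac{4\pi}{\mu(x_i)\ell^2},\qquad\rho_i=\ell e^{-L_i},\qquad S^\ell=R\cup\bigcup_i\{|x-x_i|\le\rho_i\}.
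\]
The disks are exponentially small, so the width of $S^\ell$ tends to that of $R$ as $\ell\to0$.

\begin{lemma}\label{lem:disks}
There are smooth divergence-free fields $Z^\ell$ on $[0,T]\times\T^2$ that vanish on $S^\ell$, equal $z$ outside $\bigcup_iQ_i$, are bounded uniformly in $\ell$, and tend to $z$ in $C([0,T];L^2)$. The residual
\[
\cR^\ell=\partial_tZ^\ell+Z^\ell\cdot\nabla Z^\ell-\nu\Delta Z^\ell-f\ \in C([0,T];L^2)
\]
satisfies, for all $w\in W(S^\ell)$ and $t\in[0,T]$,
\begin{equation}\label{resid}
|\langle\cR^\ell(t),w\rangle|\le C\ell^{1/2}\|w\|_{H^1}.
\end{equation}
Moreover, for all $w\in W(S^\ell)$,
\begin{equation}\label{poinc}
\|w\|_{L^2(S)}^2\le\Big(\frac{4\nu}\gamma+C\ell^{1/2}\Big)\|w\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
In $Q_i$ write $y=x-x_i$, $r=|y|$, $L=L_i$ and $r_*=\ell/e$. Let $G$ be a smooth nondecreasing function with $G=0$ on $(-\infty,1]$, $G(s)=s$ on $[2,L-1]$, $G=L$ on $[L,\infty)$, and $|G'|+|G''|\le C$. Set $g(r)=L^{-1}G(\log(\ell/r))$. Then $g=1$ for $r\le\rho_i$, $g=0$ for $r\ge r_*$, and
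\[
r|g'|+r^2|g''|\le C/L,\qquad0\le g\le1,\qquad\|g\|_{L^2(Q_i)}\le C\ell/L .
\]
Write $z=\nabla^\perp\psi_i$ in $Q_i$ with $\psi_i(x_i,t)=0$, and define
\[
c_i=\nabla^\perp(g\psi_i),\qquad c=\sum_ic_i,\qquad Z^\ell=z-c .
\]
This field vanishes on $S^\ell$. We have $|c_i|+|\partial_tc_i|\le C(g+1/L)$ in $Q_i$. There are at most $\ell^{-2}$ squares and $1/L_i\le C\ell^2$. So $c$ is bounded and $\|c\|+\|\partial_tc\|\le C\ell^2$. Subtracting \eqref{zeq}, and moving the derivative in the convective term onto $w$, we get
\begin{equation}\label{resid2}
\langle\cR^\ell,w\rangle=-\nu\langle\nabla c,\nabla w\rangle-\nu\int_{S\setminus R}\mu\,z\cdot w\,dx+O(\ell^2)\|w\|_{H^1}.
\end{equation}

Since $c$ and $w$ are divergence-free, $\langle\nabla c,\nabla w\rangle=\langle\curl c,\curl w\rangle$. Let $\beta=\nabla\psi_i(x_i,t)$, so that $\beta^\perp=z(x_i,t)$. Taylor's formula gives
\[
\curl c_i=\Delta(g\psi_i)=\Big(g''+\frac{3g'}r\Big)\beta\cdot y+O\Big(g+\frac1L\Big).
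\]
Where $g=L^{-1}\log(\ell/r)$, we have $g''+3g'/r=-2/(Lr^2)$. On the two transition annuli, whose radii have ratio $e$, both sides are $O(1/(Lr^2))$. Therefore
\[
\curl c_i=-\frac2L\,\frac{\beta\cdot y}{r^2}\,1_{\{\rho_i<r<r_*\}}+E_i,\qquad\|E_i\|_{L^2(Q_i)}\le\frac CL .
\]
The errors $E_i$ have disjoint supports, and their sum has norm at most $C\ell$.

Let $m_i(r)$ be the mean of $w$ over the circle $|y|=r$. Integrate $\Delta w=\nabla^\perp\curl w$ over the disk $|y|<r$ and take the scalar product with $\beta^\perp$. This gives
\[
\int_{|y|=r}\frac{\beta\cdot y}r\,\curl w\,ds=2\pi r\,\beta^\perp\cdot m_i'(r),
\]
first for smooth divergence-free $w$, and then in $H^1$ for almost every $r$. Since $m_i(\rho_i)=0$, integration in $r$ yields
\[
-\langle\nabla c,\nabla w\rangle=\sum_i\frac{4\pi}{L_i}\,z(x_i,t)\cdot m_i(r_*)+O(\ell)\|w\|_{H^1}.
\]
Now $4\pi/L_i=\ell^2\mu(x_i)$. By the Poincar\'e and trace inequalities,
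\begin{equation}\label{mean}
\|w-m_i(r_*)\|_{L^2(Q_i)}\le C\ell\|\nabla w\|_{L^2(Q_i)} .
\end{equation}
So the sum equals $\int_{\bigcup Q_i}\mu z\cdot w\,dx+O(\ell)\|w\|_{H^1}$. The uncovered part of $S\setminus R$ contributes $O(\ell^{1/2})\|w\|$ to the integral in \eqref{resid2}. This proves \eqref{resid}.

Finally, $m_i(\rho_i)=0$ and the Cauchy--Schwarz inequality give $|m_i(r_*)|^2\le\frac{L_i}{2\pi}\|\nabla w\|_{L^2(Q_i)}^2$. Together with \eqref{mean}, this shows that
\[
\|w\|_{L^2(Q_i)}^2\le\Big(\frac4{\mu(x_i)}+C\ell^2\Big)\|\nabla w\|_{L^2(Q_i)}^2 .
\]
We sum over $i$ and use $\mu\ge\gamma/\nu$. On $R$ the field $w$ vanishes, and on the uncovered set we use $H^1\subset L^4$. This proves \eqref{poinc}.
\end{proof}

\subsection{Stability under refinement of the obstacle}
Let $\cB$ be the closed unit ball of the space of divergence-free fields in $H^1(\T^2)$. The following proposition is one stage of the construction. Part (c) says that the solid $S'$ can later be replaced by any sufficiently opaque subset.

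\begin{prop}\label{prop:step}
Let $S$ be an obstacle or $\T^2$, let $k\ge0$ be smooth with $\supp k\subset S$, and let $\epsilon,\eta>0$. There is $0<\sigma\le\min\{\epsilon,\frac18\}$ with the following property. For every obstacle $R\subset\inter S$ of width at most $\sigma$, there exist $\nu\in(0,\epsilon)$, $\eta'>0$, an obstacle $S'$, a smooth divergence-free field $u_0$ vanishing on $S'$, and $f\in C([0,T];L^2)$ with $\sup_t\|f\|\le\epsilon$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R\subset S'\subset\inter S$, the width of $S'$ is at most $2\sigma$, and $S'$ meets every component of $S$.
\item If $w\in\cB$ and $\|w\|_{L^2(S')}\le\eta'$, then $\|w\|_{L^2(S)}\le\eta$.
\item Let $K\subset\inter S'$ be a compact set that meets every component of $S'$. Suppose that $\|w\|_{L^2(S')}\le\eta'$ for all $w\in\cB\cap V(K)$. Then the solution of \eqref{NS} with datum $u_0$ satisfies
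\[
\sup_{t\le T}\|u-v[k]\|\le2\epsilon,\qquad\nu\int_0^T\!\!\int_{\{\dist(x,K)\ge\nu\}}|\nabla u|^2dx\,dt\le\epsilon .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:attached} and, given $R$, take $z$ and $\gamma$ from the same lemma. Fix $\nu<\epsilon$ so small that the lemma provides $f$, and that
\begin{equation}\label{nuchoice}
\frac{4\nu}\gamma\le\frac{\eta^2}4,\qquad\nu\int_0^T\|\nabla z\|^2dt\le\frac\epsilon4 .
\end{equation}
We set $S'=S^\ell$, $Z=Z^\ell$ and $u_0=Z(0)$, with $\ell<\nu/2$ to be chosen. Property (a) holds for small $\ell$. By \eqref{poinc} we may also assume that $\|w\|_{L^2(S)}^2\le\eta^2/2$ for all $w\in\cB\cap W(S')$.

For each such $\ell$ there is $\eta'>0$ such that $w\in\cB$ and $\|w\|_{L^2(S')}\le\eta'$ imply
\begin{equation}\label{open}
\|w\|_{L^2(S)}\le\eta,\qquad\sup_t|\langle\cR^\ell(t),w\rangle|\le2C\ell^{1/2},
\end{equation}
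where $C>0$ is the constant in \eqref{resid}. Otherwise there would be fields $w_j\in\cB$ violating \eqref{open} with $\|w_j\|_{L^2(S')}\to0$. A subsequence would converge strongly in $L^2$ to some $w\in\cB\cap W(S')$. Both quantities in \eqref{open} are continuous on $L^2$, and $w$ satisfies both inequalities strictly. This is a contradiction. In particular, (b) holds.

Let $K$ be as in (c). Then $Z(t)\in\cV(K)$, and \eqref{open} gives $|\langle\cR^\ell,w\rangle|\le2C\ell^{1/2}\|w\|_{H^1}$ for all $w\in V(K)$. The difference $y=u-Z$ vanishes initially and satisfies
\[
\frac12\frac d{dt}\|y\|^2+\nu\|\nabla y\|^2=\langle y\cdot\nabla y,Z\rangle-\langle\cR^\ell,y\rangle\le\|Z\|_{L^\infty}\|y\|\|\nabla y\|+2C\ell^{1/2}\|y\|_{H^1}.
\]
By Young's and Gr\"onwall's inequalities,
\[
\sup_t\|y\|^2+\nu\int_0^T\|\nabla y\|^2dt\le C'\ell,
\]
where $C'$ is independent of $\ell$ and $K$. We can therefore fix $\ell$, independently of $K$, so that $\sup_t\|u-z\|\le\epsilon$ and $\nu\int_0^T\|\nabla y\|^2dt\le\epsilon/4$. The first bound in (c) follows.

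Each square $Q_i$ contains a component of $S'$, and hence a point of $K$. So it lies within distance less than $\nu$ of $K$. Outside these squares $u=z+y$, and the second bound in (c) follows from \eqref{nuchoice}.
\end{proof}

\subsection{Construction of the obstacle}
We construct inductively sets $S_{n-1}$, numbers $\eta_{n-1}>0$, admissible coefficients $k_n$, and finite unions $I_n,J_n\subset\mathbb R/\mathbb Z$ of closed intervals or points, such that
\[
\supp k_n\subset I_n\times J_n\subset\inter S_{n-1}.
\]
We begin with $S_0=\T^2$, $\eta_0=1$, $k_1=\kappa$ and $I_1=J_1=\mathbb R/\mathbb Z$. Write $v_n=v[k_n]$ and $p_n=p[k_n]$.

At stage $n$, let $\sigma$ be given by Proposition~\ref{prop:step} for $S=S_{n-1}$, $k=k_n$, $\epsilon=1/n$ and $\eta=\eta_{n-1}$. Choose a smooth periodic $\chi\ge0$ of mean one, supported in $A=[0,\sigma/2]+\mathbb Z$. Set
\[
k_{n+1}=k_n\,\chi(Mx_1)\,\chi(Nx_2),\qquad I_{n+1}=I_n\cap\{s:Ms\in A\},\qquad J_{n+1}=J_n\cap\{s:Ns\in A\}.
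\]
We apply Lemma~\ref{lem:strips} twice, choosing first $M$ and then $N$ large. Then $k_{n+1}$ is admissible and, with $\alpha_n=n/(n+1)$,
\begin{equation}\label{cauchy}
\sup_{t\le T}\big(\|v_{n+1}-v_n\|_{C^{\alpha_n}}+\|p_{n+1}-p_n\|_{C^{\alpha_n}}\big)\le2^{-n}\ve .
\end{equation}

The set $I_{n+1}\times J_{n+1}$ is a finite disjoint union of possibly degenerate rectangles in $\inter S_{n-1}$, of total width at most $\sigma/2$. Enclose each rectangle in the interior of a slightly larger smooth convex set. This gives an obstacle $R\subset\inter S_{n-1}$ of width at most $\sigma$. For this $R$, Proposition~\ref{prop:step} provides $\nu_n$, $u_0^n$, $f^n$, $S_n:=S'$ and $\eta_n:=\eta'$. Since $I_{n+1}\times J_{n+1}\subset\inter R\subset\inter S_n$, the induction continues.

Define
\[
K=\bigcap_nS_n .
\]
By (a), $K\subset\inter S_n$, and $K$ meets every component of every $S_n$. The widths of the $S_n$ tend to zero, so both projections of $K$ are null. Thus $K$ is totally disconnected and has measure zero. The set $\Omega$ is an increasing union of connected open sets, so it is connected. By Lemma~\ref{lem:narrow}, $H(K)$ contains all smooth divergence-free fields, and hence all divergence-free fields in $L^2$. This proves (i).

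\subsection{Convergence to weak Euler and non-vanishing dissipation}
Let $w\in\cB\cap\cV(K)$. Then $w$ vanishes on $S_m$ for all large $m$. Applying (b) at the stages $m,m-1,\dots,n+1$ gives $\|w\|_{L^2(S_n)}\le\eta_n$ for every $n$. By homogeneity and density, the same holds for all $w\in\cB\cap V(K)$. So (c) applies to $K$ at every stage, and
\begin{equation}\label{final}
\sup_{t\le T}\|u^n-v_n\|\le\frac2n,\qquad\nu_n\int_0^T\!\!\int_{\Omega\setminus\Omega_{\nu_n}}|\nabla u^n|^2dx\,dt\le\frac1n .
\end{equation}
Moreover $\nu_n<1/n$, $\sup_t\|f^n\|\le1/n$ and $u_0^n\in\cV(K)$. Taking $t=0$ in \eqref{final} shows that $u_0^n\to U$.

By \eqref{cauchy}, $(v_n,p_n)$ converges in $C([0,T];C^\alpha)$, for every $\alpha<1$, to a limit $(v,p)$ with $v(0)=U$ and $|v-e^{-\kappa t}U|\le\ve$. Any compact subset of $\Omega$ is disjoint from $\supp k_n\subset S_{n-1}$ for large $n$. Passing to the limit in \eqref{EB}, we see that $(v,p)$ solves the Euler equations in $\Omega\times(0,T)$. By (i), $v\in C([0,T];H(K))$. Together with \eqref{final}, this proves (ii).

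Finally, the energy equality gives
\[
\nu_n\int_0^t\|\nabla u^n\|^2ds=\tfrac12\|u_0^n\|^2-\tfrac12\|u^n(t)\|^2+\int_0^t\langle f^n,u^n\rangle\,ds\ \longrightarrow\ \tfrac12\|U\|^2-\tfrac12\|v(t)\|^2 .
\]
By \eqref{final}, the dissipation outside $\Omega_{\nu_n}$ tends to zero. This proves (iii) and completes the proof of Theorem~\ref{thm:cantor}. \qed

\end{document}
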